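\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\M{{\mathcal M}}
\def\P{{\mathcal P}}
\def\R{{\mathcal R}}
\def\S{{\mathcal S}}
\def\eps{\varepsilon}
\def\lm{\lambda}
\def\Nb{\overline N}
\def\ord{\operatorname{ord}}
\def\re{\operatorname{Re}}

\begin{document}
\title[Stable algebras and algebraic dependence]{Stable algebras and algebraic dependence of entire functions of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32A38. Secondary: 30D35, 32A22}

\begin{abstract}
Let $f$ be a transcendental entire function on $\C^n$. We give a sharp lower bound for the size of the polar variety of a rational expression in $f$ with slowly growing coefficients. It extends the stability theorem of Coman and Poletsky to functions of any growth and to larger algebras. We also determine all pairs of entire functions that are algebraically dependent over the polynomials. The main step is a proof of Yamanoi's second main theorem for moving targets which works on $\C^n$ and loses no $\eps$.
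\end{abstract}
\maketitle

\section{Introduction}

We study two related questions about entire functions on $\C^n$. When does a quotient of two polynomials in an entire function have few poles? Which pairs of entire functions satisfy a nontrivial polynomial relation with coefficients in the polynomial ring $\P^n=\C[z_1,\dots,z_n]$? We answer both without assumptions on growth.

Let $\R^n$ and $\M^n$ be the fields of rational and of meromorphic functions on $\C^n$. Let $\M^n_0$ be the algebra of meromorphic functions with algebraic polar variety. A subalgebra of an algebra $\mathcal A\subset\M^n$ is called {\it stable in} $\mathcal A$ if it contains every quotient of two of its elements that lies in $\mathcal A$.

Ritt \cite{Ri} proved that the exponential sums are stable in the entire functions on $\C$. Shields \cite{Sh} allowed the quotient to have a sparse set of poles, and Berenstein and Dostal \cite{BD} treated several variables and rational coefficients. Coman and Poletsky \cite{CP} considered an entire function $f$ of {\it finite order}. They showed that $\R^n[f]$ is stable in $\M_0^n$ unless $\R^n[f]=\R^n[e^p]$ with $p\in\P^n$, in which case $\R^n[e^p,e^{-p}]$ is stable. They also described algebraic dependence over $\C$. They raised the problem of dependence over $\P^n$, of which stability is the case of relations linear in one of the functions.

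We write $T(r,g)$ for the Nevanlinna characteristic of $g$ and $\Nb(r,g)$ for the counting function of its poles without multiplicities. Given a transcendental $f\in\M^n$, we denote by $S(r)$ any quantity which is $o(T(r,f))$ as $r\to\infty$ outside a set of finite Lebesgue measure. Put
$$\S_f=\{a\in\M^n:\,T(r,a)=S(r)\},\qquad \M_f=\{g\in\M^n:\,\Nb(r,g)=S(r)\}.$$
Then $\S_f$ is a field containing $\R^n$, and $\M_f$ is an algebra containing $\S_f$ and $\M_0^n$.

\begin{Theorem}\label{T:div}
Let $f$ be a transcendental entire function on $\C^n$ and let $k$ be a field with $\C\subset k\subset\S_f$.

(i) If $P,Q\in k[w]$ are relatively prime and $Q$ has $q$ distinct roots in an algebraic closure of $k$, then
$$\Nb\big(r,P(f)/Q(f)\big)\ge(q-1)T(r,f)-S(r).$$
For $k=\R^n$ the error is $O(\log(rT(r,f)))$ outside a set of finite measure.

(ii) Either $k[f]$ is stable in $\M_f$, or there is a unique $a\in k$ with $(f-a)^{-1}\in\M_f$, and then $k[f,(f-a)^{-1}]$ is stable in $\M_f$.

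(iii) Either $\R^n[f]$ is stable in $\M^n_0$, or $\R^n[f]=\R^n[e^h]$ for an entire function $h$, and then $\R^n[e^h,e^{-h}]$ is stable in $\M^n_0$.
\end{Theorem}

The factor $q-1$ is best possible for every $q\geq1$, as $f=e^{z_1}$, $P=1$, $Q=w(w-1)\cdots(w-q+1)$ show. Parts (ii) and (iii) use only the weaker bound $T(r,f)-S(r)$ for $q\ge2$. That bound belongs to Tumura--Clunie theory: see Weissenborn \cite{We} for $n=1$, and \cite{HY} for results of this kind on $\C^n$.

Our second theorem solves the dependence problem.

\begin{Theorem}\label{T:dep}
Two entire functions, or two functions in $\M_0^n$, are algebraically dependent over $\P^n$ if and only if both belong to one of the following algebras:

(i) $\R^n[h]$, where $h$ is entire;

(ii) $\R^n[e^h,e^{-h}]$, where $h$ is entire;

(iii) $\R^n[x,y]$, where $x,y\in\M^n_0$ and $x^2-\Delta y^2=1$ for a nonconstant squarefree $\Delta\in\P^n$.

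Two functions $f,g\in\M^n$ are algebraically dependent over $\P^n$ if and only if either $f,g\in\R^n(h)$ for some $h\in\M^n$, or $\R^n(f,g)$ is a function field of genus one over $\R^n$.
\end{Theorem}

Type (iii) does not appear for dependence over $\C$, and it cannot be omitted here. An example is $x=\cosh\sqrt{z_1}$, $y=\sinh\sqrt{z_1}/\sqrt{z_1}$. Proposition \ref{P:pell} lists all such pairs $x,y$. We do not parametrize the meromorphic pairs of genus one.

Both theorems follow from the next inequality.

\begin{Theorem}\label{T:smt}
Let $f\in\M^n$ and let $Q(w)=w^q+c_{q-1}w^{q-1}+\dots+c_0\in\M^n[w]$, $q\ge2$. Suppose that neither the discriminant of $Q$ nor $Q(f)$ vanishes identically. Then, outside a set of $r$ of finite Lebesgue measure,
\begin{multline*}
(q-1)T(r,f)\le\Nb(r,f)+\Nb(r,1/Q(f))\\
+C_q\sum_{j=0}^{q-1}T(r,c_j)+O\big(\log r+\log^+T(r,f)\big),
\end{multline*}
where $C_q$ depends only on $q$.
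\end{Theorem}

In particular, if $a_1,\dots,a_q\in\M^n$ are distinct and different from $f$, then in the same sense
$$(q-2)T(r,f)\le\sum_j\Nb\Big(r,\frac1{f-a_j}\Big)+C_q'\sum_jT(r,a_j)+O\big(\log r+\log^+T(r,f)\big).$$

The closest earlier result is the theorem of Yamanoi \cite{Y1}. It treats $n=1$, including algebroid functions and families of curves, and has $q-2-\eps$ on the left and a constant depending on $\eps$ on the right. For $n>1$ the estimates without multiplicities that we know of have a smaller factor in place of $q-2$; see for instance \cite{Qu}. As far as we know, Theorem \ref{T:smt} is new for $n>1$ even with an $\eps$, and its error term is new also for $n=1$. The restrictions on the genus and on the number of points at infinity that underlie Theorem \ref{T:dep} were known for $n=1$; see Eremenko \cite{Er}, Zaidenberg \cite{Za} and \cite{Y1}.

Theorem \ref{T:dep} is proved in Section \ref{S:dep}. It uses Theorem \ref{T:curve}, an extension of Theorem \ref{T:div}(i) to algebraic functions of $f$, and the fact that a conic over $\R^n$ with a meromorphic point has a rational point. Theorems \ref{T:div} and \ref{T:curve} are proved in Section \ref{S:div}.

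Theorem \ref{T:smt} is obtained in Section \ref{S:disk} from an estimate in a disk that is uniform enough to be averaged over complex lines. We replace $f'$ in Nevanlinna's argument by the derivative of $f$ relative to the horizontal lift of Siu and Schumacher (see \cite{Sc}). This derivative is not holomorphic, and we correct for that with the Cauchy transform, as in the similarity principle of Bers and Vekua \cite{Ve}. Hyperbolic metrics and holomorphic motions have been applied to this circle of problems by McQuillan (see \cite{Ga}) and Yamanoi \cite{Y2}. The removal of $\eps$ was suggested by the Milnor--Wood inequality \cite{Wo}, which is not used in the proof. The necessary estimates of hyperbolic metrics are in Section \ref{S:pr}.

\section{Preliminary results}\label{S:pr}

Let $M_ru$ be the mean of $u$ over the sphere $\|z\|=r$ in $\C^n$. For an entire map $G\not\equiv0$ and $r\ge1$ put
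$$T_G(r)=M_r\log\|G\|-M_1\log\|G\|.$$
This function is continuous and nondecreasing. Write $g\in\M^n$ as $g_1/g_0$, with $g_0,g_1$ entire and without common zeros in codimension one. Then $T(r,g)=T_{(g_0,g_1)}(r)$ and $N(r,g)=T_{g_0}(r)$, and $\Nb(r,g)$ is defined in the same way from the reduced divisor of $g_0$. For $n=1$ a pole $p$ with $|p|<r$ contributes $\log(r/\max\{1,|p|\})$ to $\Nb(r,g)$. We have $T(r,g)=M_r\log^+|g|+N(r,g)+O(1)$, and $\log r=o(T(r,g))$ unless $g$ is rational. See \cite{NW} for these facts.

The hyperbolic density $\tau$ of a plane domain $B$ is normalized to be $(1-|z|^2)^{-1}$ on the unit disk $\D$. Thus $(\log\tau)_{z\bar z}=\tau^2$, the density decreases when $B$ grows, and $\tau(z)\le1/\operatorname{dist}(z,\partial B)$. Near an isolated boundary point $p$ it is comparable to $(|z-p|\log(1/|z-p|))^{-1}$.

\begin{Lemma}\label{L:coord}
There is an absolute constant $C$ with the following property. Let $a_1,\dots,a_q$, $q\ge2$, be holomorphic functions on $\D$ with disjoint graphs. Let $\rho(\lm,\cdot)$ be the hyperbolic density of $\Omega_\lm=\C\setminus\{a_1(\lm),\dots,a_q(\lm)\}$, and let $w_0\in\Omega_0$. Then there is a holomorphic function $\Pi(\lm,\zeta)$ near $(0,0)$, with $\Pi(0,0)=w_0$ and $\Pi_\zeta\ne0$, such that:

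(i) The function $\widetilde\varphi=\log\big(\rho(\lm,\Pi)|\Pi_\zeta|\big)$ is smooth and vanishes at $(0,0)$, and its derivatives of order at most $3$ at this point are bounded by $C$.

(ii) If $f$ is holomorphic on $\D$, $f(0)=w_0$ and $f(\lm)\in\Omega_\lm$ for all $\lm$, then $f(\lm)=\Pi(\lm,\tilde f(\lm))$ near $0$, where $\tilde f$ is holomorphic, $\tilde f(0)=0$ and $|\tilde f'(0)|\le C$.
\end{Lemma}

\begin{proof}
By S\l odkowski's theorem \cite{Sl} there is a holomorphic motion $h_\lm$ of $\C$ over $\D$ with $h_0=\mathrm{id}$ and $h_\lm(a_j(0))=a_j(\lm)$. The maps $h_\lm$ are quasiconformal. Their Beltrami coefficients depend holomorphically on $\lm$ in $L^\infty$ and have norm at most $|\lm|$ \cite{BR}.

Let $\pi:\D\to\Omega_0$ be a universal covering with $\pi(0)=w_0$, and let $\nu_\lm$ be the Beltrami coefficient of $h_\lm\circ\pi$. For $\lm,\lm'\in\D$ let $H_{\lm,\lm'}$ be the quasiconformal map of the sphere that fixes $0,1,\infty$ and has Beltrami coefficient
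$$\nu_\lm(\zeta)\ \text{ for }|\zeta|<1,\qquad \overline{\nu_{\bar\lm'}(1/\bar\zeta)}\,\zeta^2/\bar\zeta^2\ \text{ for }|\zeta|>1.$$
By the Ahlfors--Bers theorem \cite{AB}, $H_{\lm,\lm'}(\zeta)$ is jointly continuous and is holomorphic in $(\lm,\lm')$. By symmetry $H_{\lm,\bar\lm}(\D)=\D$. Put $G_\lm=H_{\lm,0}$ and define on $G_\lm(\D)$
$$\Pi(\lm,\cdot)=h_\lm\circ\pi\circ G_\lm^{-1},\qquad\Phi(\lm,\lm',\cdot)=H_{\lm,\lm'}\circ G_\lm^{-1}.$$
These functions are continuous and are holomorphic in $\zeta$. They are also holomorphic along the graphs of the holomorphic functions $\lm\mapsto G_\lm(\xi)$, which pass through every point. As their $\zeta$-derivatives are continuous, they have complex derivatives in $\lm$. So they are holomorphic in all variables.

The map $\Pi(\lm,\cdot)$ is a covering of $\Omega_\lm$, and $\Phi(\lm,\bar\lm,\cdot)$ maps $G_\lm(\D)$ conformally onto $\D$. Hence
$$e^{\widetilde\varphi(\lm,\zeta)}=\frac{|\Phi_\zeta(\lm,\bar\lm,\zeta)|}{1-|\Phi(\lm,\bar\lm,\zeta)|^2}.$$
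Normalized $3$-quasiconformal maps form a compact family. So there is an absolute $c>0$ such that $c\D\subset H_{\lm,\lm'}(\D)\subset c^{-1}\D$ for $|\lm|,|\lm'|\le1/2$. Thus $|\Phi|\le1/c$ on a fixed polydisk. Since $\Phi(0,0,\zeta)=\zeta$, the Cauchy estimates give (i).

For (ii), lift the continuous map $\lm\mapsto h_\lm^{-1}(f(\lm))$ through $\pi$ to $\xi:\D\to\D$ with $\xi(0)=0$. The function $\tilde f(\lm)=G_\lm(\xi(\lm))$ is continuous and satisfies $\Pi(\lm,\tilde f)=f$, so it is holomorphic. It is bounded by $1/c$ for $|\lm|\le1/2$.
\end{proof}

Let $[a,b]=|a-b|(1+|a|^2)^{-1/2}(1+|b|^2)^{-1/2}$ be the chordal distance.

\begin{Lemma}\label{L:dens}
Let $a_0=\infty,a_1,\dots,a_q$, $q\ge2$, be distinct points of the sphere and let $\rho$ be the hyperbolic density of their complement. Put
$$\hat\rho=(1+|w|^2)\rho(w),\qquad\chi=\prod_{j=0}^q[w,a_j],\qquad\delta=\prod_{0\le i<j\le q}[a_i,a_j]^2.$$
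Then, with $c>0$ depending only on $q$,
$$\frac{c\,\delta^{q+3}}{\log(e/\chi)}\le\chi\hat\rho\le1.$$
\end{Lemma}

\begin{proof}
Let $m=\min_j[w,a_j]$ and $\eta=\min_{i\ne j}[a_i,a_j]$. Then $\delta\le\eta^2$ and $m(\eta/2)^q\le\chi\le m$. Rotating $w$ to $0$, we see that $\hat\rho\le1/m$. This gives the upper bound.

Choose three of the points, the first being nearest to $w$, and represent them by unit vectors $A_1,A_2,A_3\in\C^2$. The linear map
$$A\mapsto\big(\det(A,A_1)\det(A_2,A_3),\ \det(A,A_3)\det(A_2,A_1)\big)$$
has norm at most $\sqrt2$ and determinant at least $\eta^3$ in modulus. So the M\"obius map sending the three points to $0,1,\infty$ is $2\eta^{-3}$-bi-Lipschitz in the chordal metric. For the domain $\C\setminus\{0,1\}$ we have $\hat\rho(x)\ge c/([x,0]\log(e/[x,0]))$. It follows that in our domain $\hat\rho\ge c\eta^6/(m\log(e/m))$. Hence $\chi\hat\rho\ge c\eta^{q+6}/\log(e/\chi)$, which gives the lower bound.
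\end{proof}

\section{Algebraic equations in a disk}\label{S:disk}

Let $B\subset\C$ be a bounded domain. Let $Q(z,w)$ be a polynomial of degree $q\ge2$ in $w$, with holomorphic coefficients, which has $q$ distinct roots for each $z\in B$. Let $e^{\varphi(z,\cdot)}$ be the hyperbolic density of $\{w\in\C:\,Q(z,w)\ne0\}$. By Lemma \ref{L:coord}, $\varphi$ is smooth.

Suppose that $f$ is holomorphic and $Q(z,f(z))\neq0$ in a subdomain $B_*\subset B$. Let $\tau\le\tau_*$ be the hyperbolic densities of $B$ and $B_*$. On $B_*$ define
$$\rho=e^{\varphi(z,f)},\quad s=f'+\frac{\varphi_{z\bar w}}{\varphi_{w\bar w}}(z,f),\quad V=|s|^2+\frac{\tau^2}{\rho^2},\quad\alpha=\frac{\bar s\,s_{\bar z}}V.$$

\begin{Lemma}\label{L:key}
With an absolute constant $C$ we have
$$\tau\le\rho\sqrt V\le C\tau_*,\qquad|\alpha|\le C\tau,\qquad(\log V)_{z\bar z}\ge2\re\alpha_z-C\tau^2.$$
\end{Lemma}

\begin{proof}
We first show that
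\begin{equation}\label{e:three}
|s_{\bar z}|\le C\tau\sqrt V,\qquad|(\log\rho)_{z\bar z}|\le C\rho^2V,\qquad\rho|s|\le C\tau_*.
\end{equation}
Fix $z_0\in B_*$ and a universal covering $\gamma:\D\to B$ with $\gamma(0)=z_0$. Apply Lemma \ref{L:coord} to the roots of $Q(\gamma(\lm),\cdot)$, with $w_0=f(z_0)$. Define $\tilde f$ near $0$ by $f\circ\gamma=\Pi(\lm,\tilde f)$ and $\tilde f(0)=0$. Form $\tilde s$ from $\widetilde\varphi$ and $\tilde f$ as $s$ was formed from $\varphi$ and $f$.

The vector $s\,\partial_w$ is the projection of the tangent vector $\partial_z+f'\partial_w$ onto the vertical direction with respect to the Levi form of $\varphi$. The coordinate change $(z,w)=(\gamma(\lm),\Pi(\lm,\zeta))$ preserves this direction. It takes the Levi form of $\varphi$ to that of $\widetilde\varphi$, because $\log|\Pi_\zeta|$ is pluriharmonic. Therefore
$$s\circ\gamma=\kappa\tilde s,\qquad\kappa(\lm)=\Pi_\zeta(\lm,\tilde f(\lm))/\gamma'(\lm),$$
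and $\kappa$ is holomorphic. At $\lm=0$ we have $|\gamma'|=1/\tau$ and $|\Pi_\zeta|=1/\rho$. So at this point $|\kappa|=\tau/\rho$ and $V=|\kappa|^2(1+|\tilde s|^2)$.

Since $\widetilde\varphi_{\zeta\bar\zeta}=1$ at the origin, Lemma \ref{L:coord}(i) and the chain rule give, at $\lm=0$,
$$|\tilde s-\tilde f'|\le C,\qquad|\tilde s_{\bar\lm}|\le C(1+|\tilde s|),\qquad\big|\big(\widetilde\varphi(\lm,\tilde f)\big)_{\lm\bar\lm}\big|\le C(1+|\tilde s|^2).$$
As $|s_{\bar z}|=\tau|\kappa||\tilde s_{\bar\lm}|$ and $(\log\rho)_{z\bar z}=\tau^2(\widetilde\varphi(\lm,\tilde f))_{\lm\bar\lm}$, the first two inequalities in (\ref{e:three}) follow. For the third, repeat the construction with a universal covering of $B_*$. Then $\rho|s|=\tau_*|\tilde s|$ at $z_0$, and $|\tilde s(0)|\le C$ by Lemma \ref{L:coord}(ii).

The first two assertions of the lemma follow from (\ref{e:three}). For the last, write $V=|s|^2+e^\psi$ with $\psi=2\log\tau-2\log\rho$. Then $V_{\bar z}/V=\alpha+\beta$, where $\beta=(s\,\overline{s_z}+e^\psi\psi_{\bar z})/V$. Differentiating, we get
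\begin{align*}
\beta_z&=\frac{|s_z|^2+s\,\bar s_{z\bar z}+e^\psi(|\psi_z|^2+\psi_{z\bar z})}V-\beta(\bar\alpha+\bar\beta),\\
\overline{\alpha_z}&=\frac{|s_{\bar z}|^2+s\,\bar s_{z\bar z}}V-\bar\alpha(\alpha+\beta).
\end{align*}
Hence $(\log V)_{z\bar z}-2\re\alpha_z=\beta_z-\overline{\alpha_z}$ equals
$$\left(\frac{|s_z|^2+e^\psi|\psi_z|^2}V-|\beta|^2\right)+|\alpha|^2-\frac{|s_{\bar z}|^2}V+\frac{e^\psi}V\psi_{z\bar z}.$$
The bracket is nonnegative by the Cauchy--Schwarz inequality. By (\ref{e:three}), $|s_{\bar z}|^2/V\le C\tau^2$ and $\psi_{z\bar z}\ge-C\rho^2V$. Since $e^\psi=\tau^2/\rho^2$, the lemma follows.
\end{proof}

Now let $F=(f_0,f_1)$ and $b=(b_0,\dots,b_q)$ be entire maps on $\C$, where $q\ge2$ and $F$ has no zeros. Put $f=f_1/f_0$, $Q=\sum b_jw^j$, and
\begin{equation}\label{e:ED}
E=f_0\sum_{j=0}^qb_jf_1^jf_0^{q-j},\qquad D=b_q^2\operatorname{disc}Q.
\end{equation}
Assume that $ED\not\equiv0$ and let
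$$J=1+M_1\big(|\log\|F\||+|\log\|b\||+|\log|E||+|\log|D||\big).$$
In the rest of this section the constants $C$ depend only on $q$.

\begin{Proposition}\label{P:disk}
If $r>1$, $0<\eps\le1$ and $R=re^{3\eps}$, then
$$(q-1)T_F(r)\le\Nb(R,1/E)+CX,$$
where $X=T_b(R)+J+\log\big(R(1+T_F(R))/\eps\big)$.
\end{Proposition}

\begin{proof}
Put $r_j=re^{j\eps}$. Let $Z$ and $Z_*$ be the zero sets of $D$ and of $ED$ in $\{|z|<r_2\}$, and let $B$ and $B_*$ be their complements in this disk. Then Lemma \ref{L:key} applies. Since $|D|\le C\|b\|^{2q}$ and $|E|\le C\|b\|\|F\|^{q+1}$, we have
\begin{equation}\label{e:count}
N(R,1/D)\le CX,\qquad\#Z_*\le\frac{N(R,1/(ED))}\eps\le\frac C\eps\big(T_F(R)+T_b(R)+J\big).
\end{equation}

{\it Step 1: the densities.} For $1\le|z|\le r_1$ we have $1/R\le\tau\le\tau_*$ and $\tau_*^{1/2}\le\eps^{-1/2}+\sum_{p\in Z_*}|z-p|^{-1/2}$. Also $M_t|z-p|^{-1/2}\le C$ for $t\geq1$. By (\ref{e:count}) and the concavity of the logarithm,
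\begin{equation}\label{e:tau}
-X\le M_t\log\tau\le M_t\log\tau_*\le CX,\qquad1\le t\le r_1.
\end{equation}
The function $\log\tau+\sum_{p\in Z}\log|z-p|$ is subharmonic in $\{|z|<r_2\}$, and its Laplacian is at least $4\tau^2$. So Jensen's formula, (\ref{e:count}) and (\ref{e:tau}) give
$$\int_{1<|z|<r_1}\tau^2y\,dA\le CX,\qquad y=\log(r_1/|z|).$$
Using $\tau/|z|\le\tau^2y+1/(|z|^2y)$, we obtain
\begin{equation}\label{e:len}
\int_{1<|z|<r}\frac\tau{|z|}\,dA\le CX+2\pi\log\frac{\log r_1}\eps\le CX.
\end{equation}

{\it Step 2: the Cauchy transform.} Let
$$\theta(z)=\frac1\pi\int_{|\xi|<r_1}\frac{\alpha(\xi)}{z-\xi}\,dA(\xi).$$
In $\{|z|<r_1\}\setminus Z_*$ this function is smooth and $\theta_{\bar z}=\alpha$. Near $p\in Z_*$ we have $|\alpha|\le C\tau=o(1/|z-p|)$, so $\theta=o(\log(1/|z-p|))$. The mean of $(z-\xi)^{-1}$ over $|z|=t$ is $0$ if $|\xi|<t$ and $-1/\xi$ if $|\xi|>t$. Hence by (\ref{e:len})
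\begin{equation}\label{e:theta}
|M_r\theta-M_1\theta|\le CX.
\end{equation}

{\it Step 3: a subharmonic function.} By Lemma \ref{L:key} there is an absolute $C_0>0$ such that $U-\re\theta$ is subharmonic in $\{|z|<r_1\}\setminus Z_*$, where
$$U=\frac12\log V+C_0\log\tau+\log\left|\frac{f_0^2D^{q+3}}E\right|.$$
Let $a_1,\dots,a_q$ be the roots of $Q(z,\cdot)$ and put $\mu=|b_q|\prod(1+|a_j|^2)^{1/2}$. Then $C^{-1}\|b\|\le\mu\le C\|b\|$. In the notation of Lemma \ref{L:dens}, with $w=f(z)$,
$$|E|=\mu\|F\|^{q+1}\chi,\qquad|D|=\mu^{2q}\delta,\qquad\hat\rho=\rho\|F\|^2/|f_0|^2.$$
Therefore
$$e^U=\frac{\tau^{C_0}\rho\sqrt V\,|D|^{q+3}}{\chi\hat\rho\,\mu\,\|F\|^{q-1}},$$
and Lemmas \ref{L:dens} and \ref{L:key} yield
\begin{equation}\label{e:U}
\frac{\tau^{C_0+1}|D|^{q+3}}{C\|b\|\|F\|^{q-1}}\le e^U\le\frac{C\tau^{C_0}\tau_*\,\|b\|^{2q(q+3)-1}\log(e/\chi)}{\|F\|^{q-1}}.
\end{equation}
Near $p\in Z_*$ the function $\chi$ is bounded below by a power of $|z-p|$. So by the upper bound in (\ref{e:U}) the function
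$$U-\re\theta+\sum_{p\in Z_*}\log|z-p|+C_0\sum_{p\in Z}\log|z-p|$$
is at most $o(\log(1/|z-p|))$ near each such $p$. It therefore extends subharmonically to $\{|z|<r_1\}$, and its mean over $|z|=1$ does not exceed its mean over $|z|=r$. With (\ref{e:count}) and (\ref{e:theta}) this gives
\begin{equation}\label{e:mean}
M_1U\le M_rU+\Nb(R,1/E)+CX.
\end{equation}

{\it Step 4: the two means.} By (\ref{e:tau}) and (\ref{e:U}), $M_1U\ge-CX$. Since $M_r\log|E|\ge M_1\log|E|$, we have $M_r\log(e/\chi)\le C(T_F(R)+T_b(R)+J)$. By concavity, $M_r\log\log(e/\chi)\le CX$. Now (\ref{e:tau}) and (\ref{e:U}) give $M_rU\le-(q-1)T_F(r)+CX$. Inserting both bounds into (\ref{e:mean}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smt}]
Take reduced representations $f=f_1/f_0$ and $c_j=u_j/v_j$. Put $F=(f_0,f_1)$, $b_q=\prod v_j$ and $b_j=b_qc_j$ for $j<q$. Define $E$ and $D$ by (\ref{e:ED}). Then $E=f_0^{q+1}b_qQ(f)$, so
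\begin{equation}\label{e:conv}
\begin{gathered}
T_b(r)\le\sum T(r,c_j)+O(1),\\
\Nb(r,1/E)\le\Nb(r,f)+\Nb(r,1/Q(f))+\sum T(r,c_j)+O(1).
\end{gathered}
\end{equation}

Let $\nu$ be the order of vanishing of $F$ at $0$. The zero set of $F$ has codimension at least $2$. So for almost every unit vector $\xi$ the map $F_\xi(\zeta)=\zeta^{-\nu}F(\zeta\xi)$ is entire and has no zeros, and $(ED)(\zeta\xi)\not\equiv0$. Apply Proposition \ref{P:disk} to $F_\xi$ and $b(\zeta\xi)$, and average over $\xi$.

The averages of the characteristics are $T(r,f)-\nu\log r$ and $T_b(R)$. The average of the reduced counting functions is at most $\Nb(R,1/E)$. The average of $J$ is finite and independent of $r$, since the logarithm of the norm of an entire map is integrable on the unit sphere. Using the concavity of the logarithm again, we get
$$(q-1)T(r,f)\le\Nb(R,1/E)+CT_b(R)+C\log\frac{1+T(R,f)}\eps+O(\log R)$$
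for $r\ge2$, uniformly in $0<\eps\le1$, where $R=re^{3\eps}$.

Let $Y(r)=1+T(r,f)+T_b(r)+\Nb(r,1/E)$ and choose $R=r+Y(r)^{-2}$. Then $Y(R)\le Y(r)+1$ outside a set of finite measure. Indeed, the exceptional $r$ with $j\le Y(r)<j+1$ lie in an interval of length $j^{-2}$. Moreover, $\log(1/\eps)=O(\log r+\log Y(r))$ and $Y(r)=O(1+T(r,f)+T_b(r))$. The theorem now follows from (\ref{e:conv}).
\end{proof}

\section{Division theorems}\label{S:div}

In this section $f\in\M^n$ is transcendental and $k$ is a field with $\C\subset k\subset\S_f$. By the usual bound for the roots of a monic polynomial, a meromorphic function algebraic over $k$ belongs to $\S_f$. In particular $f$ is transcendental over $k$.

Let $\ord_Y$ denote the order along an irreducible analytic hypersurface $Y$. We say that a statement holds for {\it almost all} $Y$ if it holds for all $Y$ not contained in the zero or polar varieties of finitely many nonzero elements of $k$. The excluded hypersurfaces contribute $S(r)$ to a reduced counting function, and $O(\log r)$ if $k=\R^n$.

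\begin{proof}[Proof of Theorem \ref{T:div}]
(i) We may assume that $q\ge2$. Let $g=P(f)/Q(f)$ and let $Q_0\in k[w]$ be the monic squarefree part of $Q$. As in \cite{CP}, we use an identity $PP_1+QQ_1=1$ in $k[w]$. It shows that, for almost all $Y$, if $Q_0(f)$ vanishes on $Y$ then $P(f)$ does not, so that $g$ has a pole along $Y$. Now apply Theorem \ref{T:smt} to $Q_0$, noting that $\Nb(r,f)=0$.

(ii) Let $g=P(f)/Q(f)\in\M_f$, with $P,Q$ relatively prime and $Q$ monic. By (i), $Q=(w-a)^l$ with $a\in k$ and $l\ge0$. Moreover,
\begin{equation}\label{e:inv}
(f-a)^{-l}=gP_1(f)+Q_1(f).
\end{equation}
So either $g\in k[f]$, or $(f-a)^{-1}\in\M_f$ and $g\in k[f,(f-a)^{-1}]$. By (i) with $q=2$, there is at most one $a\in k$ with $(f-a)^{-1}\in\M_f$. Hence $k(f)\cap\M_f$ is either $k[f]$ or $k[f,(f-a)^{-1}]$.

(iii) Take $k=\R^n$. If $\R^n[f]$ is not stable in $\M^n_0$, then (\ref{e:inv}) holds with $g\in\M_0^n$ and $l\ge1$. Thus $f-a$ is invertible in $\M_0^n$, so it is a rational function times $e^h$ with $h$ entire. Then $\R^n[f]=\R^n[e^h]$. The algebra $\R^n[e^h,e^{-h}]$ is contained in $\M^n_0$, and by (ii) it is stable even in $\M_f$.
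\end{proof}

We turn to algebraic functions of $f$. Let $L\subset\M^n$ be an extension of $k(f)$ of finite degree $m$, in which $k$ is algebraically closed. Then $L$ is a function field of one variable over $k$; see \cite{St} for the facts we use about such fields. Let $\gamma$ be its genus. We write $(g)_\infty$ for the pole divisor of $g$ in the function field $L/k$, and $d(g)$ for the degree of the corresponding reduced divisor.

\begin{Lemma}\label{L:int}
(i) If $u\in L$ is integral over $k[g_1,g_2]$, then for almost all $Y$ the inequalities $\ord_Yg_1,\ord_Yg_2\ge0$ imply $\ord_Yu\ge0$.

(ii) If $t\in L\setminus k$, $M$ is a positive integer and $(\phi)_\infty\le M(t)_\infty$, then $T(r,\phi)\le MT(r,t)+S(r)$.
\end{Lemma}

\begin{proof}
Part (i) is immediate from a monic equation for $u$. In (ii) the minimal equation of $\phi$ over $k(t)$ has the form $\phi^l+\sum A_j(t)\phi^{l-j}=0$, with $A_j\in k[w]$ and $\deg A_j\le jM$. Let $a$ run over the coefficients of the $A_j$. The bound for the roots gives $\log^+|\phi|\le M\log^+|t|+\sum\log^+|a|+O(1)$, and the same inequality without $O(1)$ for the orders of poles along each $Y$. Adding the resulting estimates for $M_r\log^+|\phi|$ and $N(r,\phi)$ gives (ii).
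\end{proof}

The deduction of the next theorem from the case of the sphere, by means of the Riemann--Hurwitz formula, follows a standard pattern; compare \cite{Y1}.

\begin{Theorem}\label{T:curve}
For every $g\in L$ and $\eps>0$ we have, outside a set of $r$ of finite measure,
$$\Nb(r,g)\ge\left(\frac{2\gamma-2+d(g)}m-\eps\right)T(r,f).$$
\end{Theorem}

\begin{proof}
Choose a monic squarefree $Q\in k[w]$ of degree $q\ge2$ such that every place of $L$ that is ramified over $k(f)$, or is a pole of $g$, is a pole of $f$ or a zero of $Q(f)$. Let $\mathfrak a$ be the reduced divisor formed by the poles of $f$ and the zeros of $Q(f)$. Let $\mathfrak b$ be obtained from $\mathfrak a$ by deleting the poles of $g$. The Riemann--Hurwitz formula gives $2\gamma-2=(q-1)m-\deg\mathfrak a$, so
$$\deg\mathfrak b=(q-1)m-(2\gamma-2+d(g)).$$

Take $c\in\C$ with $Q(c)\ne0$, and put $t=(f-c)^{-1}$ and $u=Q(f)t^{q+1}\in k[t]$. The zeros of $u$ are the places of $\mathfrak a$, and none of them is a pole of $t$. Let $A$ be the integral closure of $k[t]$ in $L$, and let $I\subset A$ be the ideal of elements vanishing on $\mathfrak b$. Since $A$ is a Dedekind ring, $I$ has two generators $x_1,x_2$. The poles of $x_i^m/u$ are among those of $g$ and $t$, so $x_i^m/u$ is integral over $k[g,t]$.

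Fix an integer $l\ge1$ and let $M$ be the least positive integer with $Mm\ge l\deg\mathfrak b+\gamma$. By Riemann's inequality there is a nonzero $\phi\in L$ whose divisor is at least $l\mathfrak b-M(t)_\infty$. Then $\phi\in I^l$, so $\phi=\sum y_jx_1^jx_2^{l-j}$ with $y_j\in A$.

Suppose that $Y$ lies in the polar variety of $f$ or in the zero variety of $Q(f)$, and that $\ord_Yg\ge0$. For almost all such $Y$, only one of the two alternatives holds, and we have $\ord_Yt\ge0$ and $\ord_Yu>0$. By Lemma \ref{L:int}(i), for almost all of them $\ord_Yx_i\ge1$ and $\ord_Yy_j\ge0$, so $\ord_Y\phi\ge l$. Hence, by Lemma \ref{L:int}(ii),
\begin{align*}
\Nb(r,f)+\Nb(r,1/Q(f))&\le\Nb(r,g)+l^{-1}N(r,1/\phi)+S(r)\\
&\le\Nb(r,g)+(M/l)\,T(r,f)+S(r).
\end{align*}
By Theorem \ref{T:smt} the left side is at least $(q-1)T(r,f)-S(r)$. Since $M/l\to(\deg\mathfrak b)/m$ as $l\to\infty$, the theorem follows.
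\end{proof}

\section{Algebraic dependence over $\P^n$}\label{S:dep}

Recall that $\R^n$ is algebraically closed in $\M^n$. Also, $\M_0^n$ is integrally closed in $\M^n$, since the poles of a root of a monic polynomial lie among the poles of its coefficients.

For $n=1$ every conic over $\R^n$ has a rational point, by Tsen's theorem. This fails for $n>1$, but Legendre's method of descent gives a substitute.

\begin{Lemma}\label{L:conic}
Let $a,b\in\R^n$ be nonzero. If $ax_1^2+bx_2^2=x_3^2$ has a nontrivial solution in $\M^n$, then it has one in $\R^n$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $a,b$ are squarefree polynomials and that $\deg a\le\deg b$, where degrees are taken in $z_n$. For fixed $n$ we use induction on $\deg a+\deg b$. If $\deg b=0$, we restrict a solution to a generic hyperplane $z_n=\mathrm{const}$ and apply the case $n-1$.

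Let $\deg b>0$, let $p$ be an irreducible factor of $b$ of positive degree, and let $Y=\{p=0\}$. We claim that $a$ is a square in the field $\R^{n-1}[z_n]/(p)$ of rational functions on $Y$. We may assume that $p\nmid a$, and we scale the solution so that $\min_i\ord_Yx_i=0$. If $\ord_Yx_1>0$, then the equation gives $\ord_Yx_3>0$ and next $\ord_Yx_2>0$, which is impossible. So $x_3/x_1$ is a single-valued holomorphic square root of $a$ on $Y$, outside a nowhere dense analytic subset. The double cover $w^2=a$ of $Y$ is therefore reducible as an analytic set, and hence as an algebraic set. This proves the claim.

By the Chinese remainder theorem there are $c,b'\in\R^{n-1}[z_n]$ with $c^2-a=bb'$ and $\deg c<\deg b$. If $b'=0$, then $a$ is a square and we are done. Otherwise $\deg b'<\deg b$. Over any field $K\supset\R^n$ our equation is solvable exactly when $b$ is a norm from $K[w]/(w^2-a)$. Since $bb'$ is such a norm, we can replace $b$ by $b'$. Removing square factors and denominators does not raise the degree, so the induction hypothesis applies.
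\end{proof}

\begin{Theorem}\label{T:field}
Let $L\subset\M^n$ be a finitely generated extension of $\R^n$ of transcendence degree one. Then either $L$ has genus one and $L\cap\M_0^n=\R^n$, or $L=\R^n(t)$ for some $t\in\M^n$. In the latter case $L\cap\M_0^n$ is $\R^n$ or an algebra of one of the three types in Theorem \ref{T:dep}.
\end{Theorem}

\begin{proof}
We apply Theorem \ref{T:curve} with $k=\R^n$ and any $f\in L\setminus\R^n$. Taking $g=1$ we get $\gamma\le1$. For $g\in L\cap\M^n_0$ we have $\Nb(r,g)=O(\log r)$, so $2\gamma-2+d(g)\le0$. Thus if $\gamma=1$, then $L\cap\M_0^n=\R^n$.

If $\gamma=0$, then $L$ is the function field of a smooth conic over $\R^n$. The inclusion $L\subset\M^n$ provides a meromorphic point on this conic. By Lemma \ref{L:conic} it has a rational point, so $L=\R^n(t)$.

Suppose that $A=L\cap\M_0^n\ne\R^n$. Choose $g\in A$ with $d(g)$ maximal, so that $d(g)$ is $1$ or $2$. If $g_1\in A$, then for all but finitely many $c\in\C$ every pole of $g$ or $g_1$ in $L/\R^n$ is a pole of $g+cg_1$. By maximality, the poles of $g_1$ are among those of $g$. Conversely, an element of $L$ whose poles are among those of $g$ is integral over $\R^n[g]$, so it lies in $A$. There are three cases.

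{\it Case 1.} $d(g)=1$. After a M\"obius change of $t$ over $\R^n$, we have $A=\R^n[t]$. Multiplying $t$ by a polynomial makes it entire.

{\it Case 2.} $g$ has two poles of degree one. After such a change $A=\R^n[t,t^{-1}]$. Then $t$ is invertible in $\M_0^n$, so $A=\R^n[e^h,e^{-h}]$ with $h$ entire.

{\it Case 3.} $g$ has one pole of degree two. After an affine change of $t$, this place is the zero of $t^2-\Delta$, where $\Delta$ is a nonconstant squarefree polynomial. Then $A$ is generated by $1/(t^2-\Delta)$ and $t/(t^2-\Delta)$. Equivalently, it is generated by
$$x=\frac{t^2+\Delta}{t^2-\Delta},\qquad y=\frac{2t}{t^2-\Delta},$$
and $x^2-\Delta y^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dep}]
All the listed algebras and fields have transcendence degree at most one over $\R^n$, so any two of their elements are dependent. Conversely, if $f$ and $g$ are dependent and not both rational, apply Theorem \ref{T:field} to $L=\R^n(f,g)$.
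\end{proof}

\begin{Example}
Let $\Delta$ be any nonconstant squarefree polynomial. The functions $x=\cosh\sqrt\Delta$ and $y=\sinh\sqrt\Delta/\sqrt\Delta$ are entire and transcendental, and $x^2-\Delta y^2=1$. Suppose that they both lie in an algebra of type (i) or (ii). Then they lie in a ring $\R^n[t,t^{-1}]$ with $t$ transcendental. The conjugate elements $x\pm\sqrt\Delta\,y$ are units of $\R^n(\sqrt\Delta)[t,t^{-1}]$, so they are monomials in $t$ of the same degree. Their product is $1$, so this degree is $0$ and $x$ is rational, a contradiction.
\end{Example}

It remains to describe the generators in type (iii). Let $W=\{(z,w):\,w^2=\Delta(z)\}$, a normal affine variety, and let $\sigma(z,w)=(z,-w)$. Call a closed rational $1$-form $\omega$ on $W$ {\it admissible} if $\sigma^*\omega=-\omega$, if it has at most simple poles on the regular part of $W$, and if its periods lie in $2\pi i\mathbb Z$. Then $u_\omega=\exp\int\omega$ is meromorphic on $W$ and has algebraic divisor. We choose the constant of integration so that $u_\omega\cdot(u_\omega\circ\sigma)=1$, which determines $u_\omega$ up to sign. For entire solutions with $n=1$ and $\Delta=z^2-1$, a description of the following kind is known; see \cite[Lemma 3.2]{GP}.

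\begin{Proposition}\label{P:pell}
The solutions $x,y\in\M_0^n$ of $x^2-\Delta y^2=1$ are exactly the pairs given by
$$x+wy=\pm u_\omega e^{wh},$$
where $\omega$ is admissible and $h$ is an entire function on $\C^n$.
\end{Proposition}

\begin{proof}
If $u=\pm u_\omega e^{wh}$, then $x=(u+u\circ\sigma)/2$ and $y=(u-u\circ\sigma)/(2w)$ belong to $\M_0^n$ and solve the equation.

Conversely, let $u=x+wy$ come from a solution. Choose a polynomial $p$ divisible by $\Delta$ such that $px$ and $py$ are entire. After a linear change of the coordinates $z=(z',z_n)$, we may assume that $p$ is monic in $z_n$. The function $u$ is holomorphic and has no zeros on the smooth affine variety $W'=W\cap\{p\ne0\}$. By Grothendieck's theorem \cite{Gr}, every class in $H^1(W',\C)$ contains a closed regular algebraic form. So $du/u=\omega+dH$, where $\omega$ is such a form and $H$ is holomorphic on $W'$. Taking the parts that are odd under $\sigma$, we may assume that $\sigma^*\omega=-\omega$ and that $H=wh$, with $h$ holomorphic on $\{p\ne0\}\subset\C^n$.

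For generic $z'$, the restriction of $du/u$ to the smooth curve $w^2=\Delta(z',\cdot)$ has at most simple poles. Hence $H$ is meromorphic on this curve, and its principal parts are determined by those of $\omega$. So $h(z',\cdot)$ is meromorphic, its poles have bounded order, and its principal parts depend algebraically on $z'$. The Cauchy formula in $z_n$ shows that $p^lh$ is entire for some $l$.

Division by $p^l$ gives $h=h_1+P/p^l$. Here $h_1$ is entire, and $P$ is a polynomial in $z_n$, of smaller degree than $p^l$, whose coefficients are entire in $z'$. Since $P/p^l$ is the sum of the principal parts of $h(z',\cdot)$, these coefficients are algebraic, and hence they are polynomials. Therefore the form
$$\omega_1=\omega+d(wP/p^l)=du/u-d(wh_1)$$
is rational and admissible, and $u=\pm u_{\omega_1}e^{wh_1}$.
\end{proof}

\end{document}
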